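# Non-uniform Longitudinal Flow and an Exact Criterion for Full Stopping in Relativistic Heavy Ion Collisions

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

A non-uniform longitudinal flow, and the central dip that it produces, are usually read as signs of nuclear transparency. We determine which flow distributions ideal longitudinal hydrodynamics can generate from matter that is initially at rest. The answer is a single positivity condition. It covers every initial density profile and every equation of state at least as soft as a reference one. It also gives a sharp inequality for the observed rapidity distribution, which requires no unfolding of the thermal motion. The published AGS fits of the non-uniform flow model satisfy the condition, and they are reproduced exactly, dips included, by shock-free flows starting from rest. The RHIC fits violate it, and the top SPS energy lies near the boundary.

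PACS number(s): 25.75.-q, 25.75.Ld

## I. Introduction

How completely two nuclei stop each other decides how dense the matter formed in their collision can become. Stopping is not observed directly. It is inferred from rapidity distributions, which record the initial motion of the matter together with the flow built up later by its pressure.

Thermal models describe these distributions as sums of fireballs moving along the beam. A uniform distribution of fireballs [1] accounts for their widths but not for a central dip. Feng, Liu and Liu [2] introduced the non-uniform flow model (NUFM), in which the fireballs accumulate at large rapidity. It gives dips for protons and deuterons, and a peak for pions, in 14.6 A GeV/$c$ Si-Al collisions. They attributed the non-uniformity to a memory of the incident motion, and concluded that Au-Au collisions stop more strongly. The model has since been fitted from AGS to RHIC energies [3,4].

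Dynamical descriptions likewise put the double hump into a parametrized initial baryon profile [5], or generate it by diffusion in rapidity [6]. However, three-fluid simulations show that the curvature at mid-rapidity also depends on the equation of state [7], and different initial states can lead to similar final states [8].

For purely longitudinal motion, the expansion of a uniform slab was solved by Landau and Khalatnikov [9], and the flow distribution is known to obey a linear equation [10]. The work closest to ours is that of Stephanov and Yin [11]. They reconstruct a freeze-out surface by the maximum entropy method and evolve it backwards with a fixed sound velocity. Their result is one history, which depends on a default model. To our knowledge, no criterion has been given that decides whether a distribution can come from fully stopped matter when both the initial profile and the equation of state are unknown.

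In this paper we derive such a criterion and prove that it is necessary and sufficient. The ansatz for the flow is thereby replaced by the complete family that full stopping allows. For the NUFM the criterion reduces to one inequality between the two parameters, and when it holds we construct the initial state explicitly.

The criterion is derived in Section II and applied to the published fits in Section III. Section IV contains the conclusions and their limitations.

## II. Non-uniform longitudinal flow from matter at rest

We first recall the fireball picture [1,2]. If $\rho(\eta)$ is the distribution of the fireballs in rapidity, particles of mass $m$ emitted at temperature $T$ have the distribution

$$N(y)\equiv\frac{dn}{dy}=\int K(y-\eta)\,\rho(d\eta),\qquad K(y)\propto(1+2\xi+2\xi^2)\,e^{-1/\xi},\qquad \xi=\frac{T}{m\cosh y}. \tag{1}$$

The NUFM takes

$$\rho_\epsilon(\eta)=\frac{\cosh\eta}{\sqrt{1+\epsilon^2\sinh^2\eta}},\qquad |\eta|\le L, \tag{2}$$

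with $0<\epsilon\le1$. The ellipticity $\epsilon$ and the limit $L$ are called $e$ and $y_{e0}$ in Ref. [2].

### A. The flow distribution at freeze-out

Consider an ideal fluid moving along $z$ with uniform entropy per baryon. Let $n$ be its baryon density, $h(n)$ its enthalpy per baryon, and $c^2=d\ln h/d\ln n$ its squared sound velocity. We take $h$ smooth and $0<c\le1$. Freeze-out occurs at $n=n_f$. Define

$$r=\int_{n_f}^{n}\frac{c\,dn'}{n'},\qquad A(r)=\frac12\frac{d}{dr}\ln\frac{nc}{h}=\frac1{2c}\left(1-c^2+\frac{d\ln c}{d\ln n}\right). \tag{3}$$

Our only further assumption on the equation of state is

$$A(r)\ge a>0. \tag{4}$$

Equality holds for the constant sound velocity $c_a=\sqrt{1+a^2}-a$. The conformal case $c^2=1/3$ has $a=1/\sqrt3$. This value of $a$ covers every equation of state in which $c^2\le1/3$ and $c$ does not decrease with density, and also those with a sufficiently slow decrease.

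By a *flow from rest* we mean a solution with the following two properties.

1. The fluid rapidity $\eta$ vanishes on a spacelike initial line. The bounded density profile on that line is arbitrary.
2. The region $n>n_f$ is bounded, and the flow in it is continuous and piecewise $C^1$. Centred rarefaction waves at sharp edges are allowed.

We identify $\rho(d\eta)$ with the net baryon number crossing $n=n_f$ at fluid rapidity $\eta$, symmetrized under $\eta\to-\eta$.

Put $u=(\cosh\eta,\sinh\eta)$, $v=(\sinh\eta,\cosh\eta)$, $D=u\cdot\partial$ and $\nabla=v\cdot\partial$. The equations of motion $\partial\cdot(nu)=0$ and $\partial\cdot(hv)=0$ become

$$Dr+c\nabla\eta=0,\qquad D\eta+c\nabla r=0. \tag{5}$$

Systems of this type have infinitely many conserved currents [12]. For $J=n[U(r,\eta)u+cW(r,\eta)v]$, Eqs. (3) and (5) give

$$\partial\cdot J=nc\left[(W_\eta-U_r)\nabla\eta+(W_r+2AW-U_\eta)\nabla r\right].$$

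This vanishes for $U=\Phi_A\cos k\eta$ and $W=\Phi_A'\sin(k\eta)/k$, where $\Phi_A(r,k)$ solves

$$\Phi_A''+2A\Phi_A'+k^2\Phi_A=0,\qquad \Phi_A(0,k)=1,\qquad \Phi_A'(0,k)=0. \tag{6}$$

At freeze-out $J=\cos(k\eta)\,nu$, and on the initial line $J=\Phi_A\,nu$. Gauss's theorem therefore yields

$$\int\cos k\eta\;\rho(d\eta)=\int\Phi_A(r,k)\,\mu(dr), \tag{7}$$

where $\mu(dr)\ge0$ is the baryon number whose initial value of $r$ lies in $dr$.

For $A\equiv a$ we write $\varphi$ for $\Phi_A$. It is the cosine transform of the well-known fundamental solution of the telegraph equation [10,13], the probability distribution

$$\lambda_r(\eta)=\tfrac12e^{-ar}\left[\delta(\eta-r)+\delta(\eta+r)+\kappa(r,\eta)\,\theta(r-|\eta|)\right],$$

$$\kappa(r,\eta)=aI_0(aw)+\frac{ar}{w}I_1(aw),\qquad w=\sqrt{r^2-\eta^2}. \tag{8}$$

This is the flow distribution of a uniform slab. The delta functions are the simple waves at its two faces. They carry the fraction $e^{-ar}$ of the matter to the extreme rapidities, so pressure alone already gives a non-uniform flow.

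Let $\mathcal C_a$ be the set of all mixtures

$$\rho=\int_0^\infty\lambda_r\,\mu(dr),\qquad \mu\ge0\ \text{finite}. \tag{9}$$

### B. Eliminating the equation of state

The following lemma shows that softer matter produces nothing outside $\mathcal C_a$. Its proof is Weinberger's maximum principle for hyperbolic equations, in the form used for product formulas of Sturm–Liouville eigenfunctions [14].

**Lemma.** *Let $A\ge a$ and $r_0,s_0\ge0$. There is a probability measure $\nu$ on $[0,r_0+s_0]$, independent of $k$, such that*

$$\Phi_A(r_0,k)\,\varphi(s_0,k)=\int\varphi(s,k)\,\nu(ds). \tag{10}$$

*Proof.* Set

$$V(r,s)=\Phi_A(r,k)\,\varphi(|s|,k),\qquad E(r,s)=\exp\left(2\int_0^rA+2a|s|\right).$$

By Eq. (6), both $(EV_r)_r$ and $(EV_s)_s$ equal $-k^2EV$. Hence the form $E(V_r\,ds+V_s\,dr)$ is closed.

Integrate it around the triangle with base $r=0$ and sides $s_\pm(r)=s_0\pm(r_0-r)$. The form vanishes on the base and equals $\mp E\,dV$ on the sides. An integration by parts gives

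$$2(EV)(r_0,s_0)=\sum_\pm\left[(EV)(0,s_0\pm r_0)+\int_0^{r_0}V(r,s_\pm)\,\frac{d}{dr}E(r,s_\pm)\,dr\right].$$

Along the sides $dE/dr=2(A\mp a\,\mathrm{sgn}\,s_\pm)E\ge0$. Thus $V(r_0,s_0)$ is an average of $V$ over the base corners and the sides. The weights are non-negative, sum to one, and do not depend on $k$.

Insert the same formula for the values on the sides, and repeat. After $j$ steps, the weight that has not reached the base is at most $(4r_0\max A)^j/j!$, which tends to zero. On the base $V=\varphi(|s|,k)$, and Eq. (10) follows. ∎

Taking $s_0=0$ and using Eq. (7), we see that every flow from rest with $A\ge a$ has $\rho\in\mathcal C_a$. Taking $A\equiv a$, we see that **$\mathcal C_a$ is closed under convolution**.

The set $\mathcal C_a$ is also closed under addition. We may therefore sum over events or independent transverse tubes, each with its own profile and equation of state.

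Finally, $\mathcal C_a$ is closed under weak limits. For $k\ne0$, $\varphi(r,k)\to0$ as $r\to\infty$, so the weight of $\lambda_r$ in any bounded interval tends to zero. If $\rho_j\in\mathcal C_a$ converge weakly, their measures $\mu_j$ therefore cannot lose weight to infinity. A subsequence of the $\mu_j$ converges and represents the limit.

### C. The criterion

Let the even function $\rho$ be continuous on $[0,L]$ and zero beyond $L$. If Eq. (9) holds, the delta functions in Eq. (8) force $\mu$ to have a bounded density supported in $[0,L]$. Writing $\mu(dr)=2e^{ar}g(r)\,dr$, we obtain

$$\rho=g+\mathcal Mg,\qquad (\mathcal Mg)(\eta)=\int_\eta^L\kappa(r,\eta)\,g(r)\,dr. \tag{11}$$

This Volterra equation has exactly one solution $g$, which need not be positive. To find it, put $F(r)=g(r)+a\int_r^Lg$. An integration by parts turns Eq. (11) into

$$\rho(\eta)=F(\eta)+\int_\eta^LF(r)\,\partial_rI_0\big(a\sqrt{r^2-\eta^2}\big)\,dr.$$

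In the variable $L^2-\eta^2$ this is a convolution, whose kernel has the Laplace transform $e^{a^2/4p}$. Replacing $I_0$ by $J_0$ gives the reciprocal transform $e^{-a^2/4p}$. Hence

$$F(r)=\rho(r)+\int_r^L\rho(\eta)\,\partial_\eta J_0\big(a\sqrt{\eta^2-r^2}\big)\,d\eta,\qquad g(r)=F(r)-a\int_r^Le^{-a(s-r)}F(s)\,ds. \tag{12}$$

**Theorem 1.**

*(i) $\mathcal C_a$ is exactly the weak closure of the set of distributions produced by flows from rest with $A\ge a$.*

*(ii) A distribution $\rho$ as above belongs to $\mathcal C_a$ if and only if the function $g$ of Eq. (12) is non-negative.*

*(iii) Suppose that $g$ is positive on $[0,L]$, or that it is non-decreasing and positive on $(0,L]$. Then $\rho$ is produced exactly by a flow from rest with $c=c_a$, whose initial state consists of finitely many separated layers. If $g$ is non-decreasing and $aL\le1$, one layer suffices.*

*Proof.* Part (ii) and one inclusion in (i) have been shown. The other inclusion follows from (iii), since every $\mu\ge0$ is a weak limit of measures with positive continuous $g$ on bounded intervals.

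For (iii), Eq. (7) shows that it is enough to build a flow with the prescribed $\mu$ in which no shock forms before freeze-out.

*One layer.* Take a symmetric layer in which $r$ falls from $r_2$ at the centre to $r_1$ at sharp edges. Let $\Delta=r_2-r_1$. Suppose that $g(r)\le Cg(r')$ whenever $r_1\le r\le r'\le r_2$, and that

$$\frac{Ca\Delta}{2}\left[1+a\left(r_2-\frac\Delta4\right)\right]<1. \tag{13}$$

Put $R(\zeta)=r_2-|\zeta|$. Let $P_0(\zeta)=g(R(\zeta))$ for $|\zeta|\le\Delta$, and $P_0=0$ otherwise. Label the right- and left-moving characteristics by $\alpha$ and $\beta$, with $-2r_2\le\alpha\le\beta\le2r_2$, and set

$$r+\eta=R(\alpha),\qquad r-\eta=R(\beta).$$

Define the space-time point $X=(t,z)$ by

$$X_\alpha=\frac{Pe^{ar}}{2cn}(cv-u),\qquad X_\beta=\frac{Qe^{ar}}{2cn}(cv+u),\qquad n=n_fe^{r/c}, \tag{14}$$

where $P$ and $Q$ solve the linear Volterra system

$$P=P_0(\alpha)+\frac a2R'(\alpha)\int_\alpha^\beta Q(\alpha,\beta')\,d\beta',\qquad Q=P_0(\beta)-\frac a2R'(\beta)\int_\alpha^\beta P(\alpha',\beta)\,d\alpha'. \tag{15}$$

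Using $a=(1-c^2)/2c$, one checks that Eq. (15) gives $X_{\alpha\beta}=X_{\beta\alpha}$. The invariants $r\pm\eta$ are constant along $u\pm cv$, which is equivalent to Eq. (5).

On the diagonal $\alpha=\beta=\zeta$ we have $\eta=0$, $dt=0$ and $n\,dz=e^{ar}P_0\,d\zeta$. This is matter at rest with the required $\mu$. The parts $\alpha\ge\Delta$ and $\beta\le-\Delta$ of the triangle collapse to the two edge points. We must show that $P,Q>0$ in the remaining part.

For $0<\alpha<\beta$, eliminating $Q$ gives $P=P_1-\mathcal TP$, where

$$P_1=P_0(\alpha)-\frac a2\int_\alpha^\beta P_0,\qquad \mathcal TP=\frac{a^2}4\int_\alpha^\beta d\beta'\int_\alpha^{\beta'}d\alpha'\,P(\alpha',\beta').$$

Regard $P_0$ as a function of the first argument. Since $P_0(\alpha')\le CP_0(\alpha)$ for $\alpha'\ge\alpha$,

$$P_1-\mathcal TP_1\ge P_1-\mathcal TP_0\ge P_0(\alpha)\left[1-\frac{Ca\Delta}2-\frac{Ca^2}{4}\left(2r_2\Delta-\frac{\Delta^2}2\right)\right].$$

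The bracket is positive by Eq. (13). Pairing the terms of the convergent Neumann series gives

$$P=\sum_{j\ge0}\mathcal T^{2j}(P_1-\mathcal TP_1)>0\qquad(\alpha<\Delta).$$

Equation (15) then gives $Q>0$. The region $\alpha<\beta<0$ is the mirror image of this one. For $\alpha<0<\beta$ both couplings in Eq. (15) are positive, so $P$ and $Q$ remain positive.

It follows that $t_\alpha<0<t_\beta$. Every level line $t=\text{const}>0$ is therefore a single arc, and by Eq. (14) $z$ increases strictly along it. The map $(\alpha,\beta)\to X$ is thus one-to-one and defines a shock-free solution. Its domain contains the whole unfrozen region $|\alpha|+|\beta|<2r_2$.

*The whole distribution.* Take $C=1$ if $g$ is non-decreasing, and $C=\max g/\min g$ otherwise. Divide $[0,L]$ into intervals short enough for Eq. (13). Place the corresponding layers so far apart that they freeze out before they meet. If $C=1$ and $aL\le1$, Eq. (13) already holds with $\Delta=r_2=L$. ∎

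In the one-layer case the initial profile is explicit. The density $n=n_fe^{r/c}$ is found at

$$|z|=\frac1{n_f}\int_r^Le^{(a-1/c)s}g(s)\,ds, \tag{16}$$

with $\rho$ normalized per unit transverse area.

### D. An inequality for the observed distribution

The value $g(0)$ has a simple form. Define

$$G(x)=\int_x^\infty\frac{J_1(s)}s\,ds=1-\frac x2+\frac{x^3}{48}-\frac{x^5}{1920}+\cdots,\qquad S[\rho]=\frac a{\rho(0)}\int_0^\infty\rho(\eta)\,G(a\eta)\,d\eta. \tag{17}$$

For every $r>0$,

$$\frac a2\int G(a|\eta|)\,\lambda_r(d\eta)=\frac12e^{-ar}\kappa(r,0). \tag{18}$$

To verify this, take the Laplace transform in $r$ and put $q=\sqrt{p^2+2ap}$. By Eq. (6), $\lambda_r$ transforms into $(p+2a)e^{-q|\eta|}/2q$. Also,

$$\int_0^\infty e^{-q\eta}G(a\eta)\,d\eta=\frac{q-p}{aq}.$$

The left side of Eq. (18) therefore transforms into $(q-p)/2p$. The right side is $\frac a2e^{-ar}[I_0(ar)+I_1(ar)]$, and its transform $(p+2a-q)/2q$ is the same function.

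Equations (11) and (18) now give

$$g(0)=\rho(0)\,\big(1-S[\rho]\big). \tag{19}$$

The test on $\rho$ carries over to the particles themselves.

**Theorem 2.** *Let $m/T\ge3a^2$. For every flow from rest with $A\ge a$, the distribution $N$ of Eq. (1) belongs to $\mathcal C_a$, and*

$$N(0)\ \ge\ a\int_0^\infty N(y)\,G(ay)\,dy. \tag{20}$$

*Proof.* Since $\mathcal C_a$ is closed under convolution, the first claim follows once we show that $K\in\mathcal C_a$.

Put $b=m/T$ and $x=b\cosh y$. For $y\ge0$,

$$-\frac{K'}K=\tanh y\left(2+\frac{x^3}{x^2+2x+2}\right)\ge x\tanh y\ge by.$$

Hence $K(r)\le K(\eta)e^{-bw^2/2}$ for $r\ge\eta$, with $w$ as in Eq. (8). Using $r\,dr=w\,dw$ and $dr\le dw$, we find for any cut-off $L$

$$\frac{(\mathcal MK)(\eta)}{K(\eta)}\le a\int_0^\infty e^{-bw^2/2}\left[I_0(aw)+I_1(aw)\right]dw=\sqrt{\pi\gamma}\,e^{\gamma/2}I_0(\gamma/2)+e^\gamma-1,$$

where $\gamma=a^2/2b\le1/6$. The right side increases with $\gamma$, and at $\gamma=1/6$ it is less than $0.97$.

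The solution of Eq. (11) for the truncated kernel is therefore

$$g=\sum_{j\ge0}\mathcal M^{2j}(K-\mathcal MK)\ge0.$$

Letting $L\to\infty$ and using weak closure gives $K\in\mathcal C_a$.

Now write $N$ in the form (9). As $N$ is continuous, $\mu$ has no atom at $r=0$. Dropping the delta functions in Eq. (8) gives, for almost every $y>0$,

$$N(y)\ge\tfrac12\int_{r>y}e^{-ar}\kappa(r,y)\,\mu(dr).$$

Let $y\to0$. Monotone convergence and Eq. (18) yield Eq. (20). ∎

For $a=1/\sqrt3$ the mass condition is just $m\ge T$. Neither the temperature nor the initial profile appears in Eq. (20). Its coefficient cannot be increased for all masses, because $S[\rho]=1$ whenever $g(0)=0$, and $N$ tends to a multiple of $\rho$ as $m/T\to\infty$.

### E. Distributions of the NUFM type

When the fireballs accumulate towards the ends, as in Eq. (2), the condition at mid-rapidity is also sufficient.

**Theorem 3.** *Let $\rho$ be even, positive, continuously differentiable and non-decreasing on $[0,L]$, and zero beyond $L$. It is produced by a flow from rest with $A\ge a$ if and only if*

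$$aL<2\qquad\text{and}\qquad S[\rho]\le1. \tag{21}$$

*Proof.* We use

$$\Gamma(x)=\int_0^xG=x-\frac{x^2}4+\frac{x^4}{192}-\frac{x^6}{11520}+\cdots.$$

*Necessity.* If $g\ge0$, Eq. (19) gives $S\le1$. Moreover $g(L)=\rho(L)>0$, so $F=g+a\int_r^Lg$ is positive on $[0,L]$. Integrating Eq. (12) by parts,

$$F(r)=\rho(L)J_0\big(a\sqrt{L^2-r^2}\big)-\int_r^LJ_0\big(a\sqrt{\eta^2-r^2}\big)\,\rho'(\eta)\,d\eta.$$

Let $j_0\simeq2.405$ be the first zero of $J_0$. If $aL\ge j_0$, then $F\le0$ at the point where $a\sqrt{L^2-r^2}=j_0$, which is a contradiction. So $aL<j_0$.

On $[0,j_0]$ the function $G$ decreases, and its series gives $G(j_0)>0.04$. Hence $1\ge S\ge\Gamma(aL)$, with $\Gamma$ increasing on this interval. Since $\Gamma(2)>1.07$, we have $aL<2$.

*Sufficiency.* Put $x=aL<2$. The bound $J_1(s)/s\le1/2$ gives $G(s)\ge1-s/2$. Thus $S\le1$ implies

$$\rho(0)\left(x-\frac{x^2}4\right)+\left(1-\frac x2\right)a\int_0^L[\rho-\rho(0)]\,d\eta\le\rho(0).$$

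This says that $a\int_0^L[\rho-\rho(0)]\,d\eta\le\rho(0)(1-x/2)$. Consequently

$$\frac{a^2}4\int_0^L\eta\,\rho\,d\eta\le\rho(0)\left[\frac{x^2}8+\frac x4\left(1-\frac x2\right)\right]=\frac x4\,\rho(0).$$

Differentiate Eq. (12) and use $|J_2(s)|\le s^2/8$. For $r>0$,

$$F'(r)=\rho'(r)+\frac{a^2r}2\rho(r)-a^2r\int_r^L\frac{\eta\,J_2\big(a\sqrt{\eta^2-r^2}\big)}{\eta^2-r^2}\,\rho(\eta)\,d\eta\ \ge\ \frac{a^2r}2\left[\rho(r)-\frac x4\rho(0)\right]>0.$$

Now $g'=ag+F'$, and $g(0)\ge0$ by Eq. (19). So $g$ is increasing and positive on $(0,L]$, and Theorem 1(iii) supplies the flow. ∎

Because $\Gamma(1.63)>1$, Eq. (21) in fact requires $aL<1.63$. For $a=1/\sqrt3$, no flat or rising distribution with $L\ge2.83$ can come from rest.

## III. Comparison with experiments

We apply Theorem 3 to the NUFM fits of Refs. [2–4]. No new fit is made. The Fourier transform of $K$ is analytic and has only isolated zeros, so at a given temperature each fitted curve determines its $\rho$ uniquely.

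The distribution (2) has $\rho_\epsilon(0)=1$ and

$$I=\int_0^L\rho_\epsilon\,d\eta=\frac1\epsilon\,\mathrm{arsinh}(\epsilon\sinh L).$$

For $aL<2$, $\rho_\epsilon$ is non-decreasing and $G(a\eta)$ is decreasing on $[0,L]$. This gives the closed-form bounds

$$\Gamma(aL)+a\,G(aL)\,(I-L)\ \le\ S\ \le\ \frac IL\,\Gamma(aL), \tag{22}$$

the upper one being Chebyshev's integral inequality.

For example, the Si-Al proton fit of Ref. [2] with $a=1/\sqrt3$ has $aL=0.779$, $I=1.606$, $\Gamma=0.629$ and $G=0.620$. Thus $0.72<S<0.75$. The other entries of Table I are obtained in the same way and are rounded outwards.

**Table I.** The criterion for $a=1/\sqrt3$. Rows from Refs. [3,4] refer to protons or net protons.

| Collision | Ref. | $\epsilon$ | $L$ | Bounds on $S$ | From rest? |
|---|---|---|---|---|---|
| Si-Al 14.6 A GeV/$c$, $\pi$ | [2] | 0.35–0.7 | 1.35 | 0.68–0.80 | yes |
| Si-Al 14.6 A GeV/$c$, p | [2] | 0.52 | 1.35 | 0.72–0.75 | yes |
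| Si-Al 14.6 A GeV/$c$, d | [2] | 0.56 | 1.35 | 0.71–0.74 | yes |
| Au-Au 10.8 A GeV/$c$, $\pi$ | [2] | 0.35–0.7 | 1.05 | 0.54–0.60 | yes |
| Au-Au 10.8 A GeV/$c$, p | [2] | 0.58 | 1.05 | 0.56–0.58 | yes |
| Au-Au 2–8 A GeV | [4] | 1 | 0.648–1.168 | 0.33–0.57 | yes |
| Au-Au 10.8 A GeV | [4] | 0.82 | 1.300 | 0.64–0.66 | yes |
| Si-Al 14.6 A GeV | [4] | 0.72 | 1.684 | 0.81–0.85 | yes |
| Pb-Pb 158 A GeV | [3] | 0.6535 | 2.105 | 0.97–1.06 | borderline |
| Pb-Pb 158 A GeV | [4] | 0.61 | 2.340 | 1.06–1.19 | no |
| S-S 200 A GeV | [4] | 0.554 | 2.960 | 1.20–1.48 | no |
| Au-Au $\sqrt{s_{NN}}=62.4$ GeV | [4] | 0.34 | 4.860 | ($aL>2$) | no |
| Au-Au $\sqrt{s_{NN}}=200$ GeV | [3] | 0.16 | 2.458 | 1.48–1.98 | no |
| Au-Au $\sqrt{s_{NN}}=200$ GeV | [4] | 0.31 | 5.320 | ($aL>2$) | no |

All the AGS entries have $S<1$ and $aL<1$. Each is therefore the exact outcome of a single layer of conformal fluid at rest, with the profile (16). The resulting curves coincide with the NUFM curves at every rapidity, so they agree with the data equally well.

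In particular, the layer with $\epsilon=0.52$ and $L=1.35$ gives both the Si-Al proton dip and the pion peak of Ref. [2], with no initial motion. The central density is $n_fe^{L/c}$, which is about $10\,n_f$ for Si-Al and $6\,n_f$ for Au-Au. The different parameters of the two systems thus do not by themselves establish different degrees of stopping.

The criterion also shows what extra knowledge would establish such a difference. By Eq. (22), the Si-Al proton fit can come from rest for every constant $c^2$ between $0.21$ and $1/3$. Suppose instead that $A\ge1$, as holds if $c^2\le0.17$ and $c$ does not decrease with density. Then Eq. (22) with $a=1$ gives $S>1.006$ for the Si-Al proton fit, but $S<0.87$ for the Au-Au one. For such soft matter the Si-Al fit, though only narrowly, excludes full stopping, while the Au-Au fit does not. This is a precise form of the ordering proposed in Ref. [2].

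At RHIC, the fits cannot be produced by any flow from rest with $A\ge1/\sqrt3$, whatever the density profile. The two Pb-Pb fits lie near the boundary, and their parameter uncertainties would matter there.

These statements concern the fitted curves, which at RHIC extend beyond the measured rapidities. Equation (20) can instead be applied directly to data. For $a=1/\sqrt3$ its weight is positive for $|y|<4.1$. At SPS energies and below, where the yield beyond that range is negligible, a violation found within a limited acceptance cannot be undone by the unmeasured part.

## IV. Summary and Conclusions

We have characterized the fireball distributions that ideal longitudinal flow produces from fully stopped matter. Up to limits, they are exactly the positive mixtures of the slab distributions of the stiffest admitted equation of state. Membership is decided by the sign of the explicit transform (12), which also gives the initial density distribution for that equation of state. Thermal emission preserves this class, and the observed distribution must therefore obey Eq. (20).

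For the NUFM, full stopping is possible if and only if Eq. (21) holds. A central dip alone is thus no proof of transparency: the AGS fits, dips included, follow exactly from matter at rest. The RHIC fits do not, for any initial profile and any equation of state with $A\ge1/\sqrt3$.

The results assume ideal, shock-free longitudinal flow with uniform entropy per baryon in each tube. Equation (20) and the comparison with experiments also use the isotropic fireballs of Eq. (1), as the NUFM does, rather than the full Cooper–Frye formula [15]. Transverse expansion, dissipation, resonance decays and first-order phase transitions are not included.

A violation of the criterion therefore signals either initial longitudinal motion or the failure of one of these assumptions, for instance a separation of baryon number from entropy along the beam. Passing it shows that full stopping is possible, but not that the collision actually produced that initial state.
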